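# A short proof of the Dilworth–Girardi–Hagler theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real or complex Banach space contains asymptotically isometric copies of $\ell_1$ if and only if its dual contains $L_1$ isometrically. We prove this theorem of Dilworth, Girardi and Hagler, with all seven of its equivalent conditions, from the standard results of a first course in functional analysis. One argument passes from $X^*$ to $X$, and one choice of Hahn–Banach extensions passes back.

## 1. The theorem

Scalars are real or complex. We write $\mathbb T$ for the scalars of modulus one, $B_X$ for the closed unit ball of $X$, and $\Delta$ for the Cantor set. All linear combinations are finite. An *$\ell_1$-family* is a family $(u_i)$ with $\|\sum a_iu_i\|=\sum|a_i|$ for all scalars $a_i$.

A Banach space $X$ *contains asymptotically isometric copies of $\ell_1$* if there are $x_n\in B_X$ and $\varepsilon_n\in(0,1)$ with $\varepsilon_n\to0$ such that, for all scalars $a_n$,
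$$\Big\|\sum a_nx_n\Big\|\ge\sum(1-\varepsilon_n)|a_n|.\tag{1}$$
Equivalently, there are $x_n\in X$ with
$$\|x_n\|\to1\qquad\text{and}\qquad\Big\|\sum a_nx_n\Big\|\ge\sum|a_n|.\tag{2}$$
To pass from (1) to (2), divide $x_n$ by $1-\varepsilon_n$. To pass back, divide by $\|x_n\|+1/n$. By the triangle inequality, (1) is condition (A1) of [DGH], and (2) restates each of (A2) and (A3).

**Theorem** ([DGH, Theorem 2]). *For a Banach space $X$ the following are equivalent.*

- **(a)** *$X$ contains asymptotically isometric copies of $\ell_1$.*
- **(b)** *$X$ contains a perturbation of an isometric copy of $\ell_1$. That is, there are a linear isometry $J$ of $X$ into a Banach space $W$, vectors $x_n\in X$, and an $\ell_1$-family $(u_n)$ in $W$ with $\|Jx_n-u_n\|\to0$.*
- **(c)** *$\ell_1$ is isometric to a quotient of a subspace of $X$.*
- **(d)** *$L_1=L_1[0,1]$ is isometric to a subspace of $X^*$.*
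- **(e)** *$C[0,1]^*$ is isometric to a subspace of $X^*$.*
- **(f)** *$X^*$ contains an infinite $\ell_1$-family $\Gamma$ that has no isolated points in its relative weak-star topology.*

*If $X$ is separable, they are also equivalent to:*

- **(g)** *$C(\Delta)$ is isometric to a quotient of $X$.*

### Previous work

The isomorphic theorem is due to Pełczyński [P] and Hagler [H1]. The isometric theorem was published in [DGH], which credits the real case to earlier unpublished work of Hagler. Complemented versions appear in [HS], [H2] and [CKR]. Embeddings of the kind in (e) are obtained in [R, Appendix] and [CKR] from the local structure of $\mathcal L_\infty$- and $\mathcal L_1$-spaces.

The simplest proof of the whole theorem that I know of is the one in [DGH]. It quotes an entire implication from Rosenthal [DGH, Fact 7], namely (f)⇒(g) for separable spaces. It also needs that result to get from (f) back to (a).

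### What is new

The contribution is the proof, which makes two simplifications.

1. Conditions (d) and (f) imply (a) by the same direct argument. Weighting the vectors reduces (1) to one inequality with a fixed additive error, so no tree of sets is needed.
2. Conditions (e), (f) and (g) are all read off from one family of functionals $(\gamma_t)_{0\le t\le1}$.

| Step | In [DGH] | Here |
|---|---|---|
| (d)⇒(a) | Goldstine's theorem and a tree of measurable sets | Section 2 |
| (f)⇒(a) | Separable reduction, Rosenthal's theorem, the isometry $C(\Delta)^*\cong C[0,1]^*$, then (d)⇒(a) | The same argument |
| (a)⇒(e) | $1$-injectivity of $C[0,1]^{**}$ | Riemann sums of $\gamma$ |
| (a)⇒(f) | A lemma quoted from [HS] | The range of $\gamma$ |
| (a)⇒(g) | (f) and Rosenthal's theorem | $\gamma$ restricted to a Cantor set |

None of the results in the middle column is assumed below. The two scalar fields are treated together.

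Several ingredients are known ideas.

- Step 2 of Section 2 adapts to a seminorm the duality between octahedral norms and convex combinations of slices, which goes back to Godefroy and Deville (see [BLR]). For the $L_1$ case of Step 1, compare [AL, Example 3.2].
- Building asymptotically isometric copies of $\ell_1$ from almost $\ell_1$-orthogonal vectors appears in [KSSW, Theorem 2.9].
- The lemma in Section 3 is the standard minimality argument for upper semicontinuous compact-valued maps (see [HH]). The limit in the proof of (e) is a form of Lindenstrauss's compactness argument [L].
- The quotient map $Q$, the idea of lifting point masses to obtain (f), and the elementary equivalences (a)⇔(b)⇔(c) follow [DGH], where Rosenthal is credited in connection with (b).

## 2. Each of (d) and (f) implies (a)

We use the following obvious fact about real numbers twice:
$$\text{if } s_i\le r_i\text{ for all } i\text{ and }\sum s_i>\sum r_i-\delta,\text{ then } s_i>r_i-\delta\text{ for all } i.\tag{3}$$

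Let $E\subset X^*$ be the copy of $L_1$ in case (d), and the linear span of $\Gamma$ in case (f). Define a seminorm on $X$ by
$$p(y)=\sup_{f\in B_E}|f(y)|\le\|y\|.$$

**Step 1.** *Given $y_1,\dots,y_m\in X$ and $\delta>0$, there is an $\ell_1$-family $f_1,\dots,f_m$ in $E$ with $\operatorname{Re}f_i(y_i)>p(y_i)-\delta$ for all $i$.*

In case (f), $p(y)=\sup_{f\in\Gamma}|f(y)|$. The sets $\{f\in\Gamma:|f(y_i)|>p(y_i)-\delta\}$ are therefore nonempty. They are relatively open in $\Gamma$, hence infinite. Choose distinct points, one from each set, and multiply them by suitable elements of $\mathbb T$.

In case (d), $y_i$ acts on $E=L_1$ as a function $h_i\in L_\infty$ of norm $p(y_i)$. The sets $\{|h_i|>p(y_i)-\delta\}$ have positive measure. Since Lebesgue measure $\lambda$ has no atoms, they contain pairwise disjoint sets $A_i$ of positive measure. Choose $f_i$ with $|f_i|=\mathbf 1_{A_i}/\lambda(A_i)$ and $f_ih_i\ge0$.

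**Step 2.** *Given a nonempty compact set $K\subset X$ and $r,\varepsilon>0$, there is $z\in rB_X$ with*
$$p(y+z)>p(y)+r-\varepsilon\qquad(y\in K).$$

Put $\delta=\varepsilon/4$. Take a $\delta$-net $y_1,\dots,y_m$ of $K$, and $f_1,\dots,f_m$ as in Step 1. Since $\|\sum f_i\|=m$, there is $z\in rB_X$ with $\sum\operatorname{Re}f_i(z)>mr-\delta$. By (3), $\operatorname{Re}f_i(z)>r-\delta$ for every $i$. If $\|y-y_i\|\le\delta$, then
$$p(y+z)\ge\operatorname{Re}f_i(y_i+z)-\delta>p(y_i)+r-3\delta\ge p(y)+r-\varepsilon.$$

**Step 3.** Choose $z_1,z_2,\dots$ successively by Step 2. To choose $z_n$, use $r=2^n$, $\varepsilon=2^{-n}$ and the compact set
$$K_n=\Big\{\sum_{k<n}\theta_kz_k:\theta_k\in\mathbb T\Big\},\qquad K_1=\{0\}.$$
For $y\in K_n$ and $\theta\in\mathbb T$ we have $\bar\theta y\in K_n$, so
$$p(y+\theta z_n)=p(\bar\theta y+z_n)>p(y)+2^n-2^{-n}.$$
Adding these inequalities along the partial sums gives, for all $n$ and all $\theta_k\in\mathbb T$,
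$$\Big\|\sum_{k\le n}\theta_kz_k\Big\|\ge p\Big(\sum_{k\le n}\theta_kz_k\Big)>\Big(\sum_{k\le n}2^k\Big)-1.\tag{4}$$

Put $x_k=2^{-k}z_k\in B_X$. Given scalars $a_1,\dots,a_n$, write $a_k=\theta_k|a_k|$ with $\theta_k\in\mathbb T$. Let $f\in B_{X^*}$ be a norming functional for $\sum_{k\le n}\theta_kz_k$. By (4) and (3), $\operatorname{Re}f(\theta_kz_k)>2^k-1$ for each $k\le n$. Hence
$$\Big\|\sum_{k\le n}a_kx_k\Big\|\ge\sum_{k\le n}2^{-k}|a_k|\operatorname{Re}f(\theta_kz_k)\ge\sum_{k\le n}(1-2^{-k})|a_k|.$$
This is (1). ∎

## 3. Condition (a) implies (c), (e), (f) and (g)

A linear contraction $Q:Y\to Z$ between Banach spaces is a *quotient map* if $Q(B_Y)$ is dense in $B_Z$. By the usual proof of the open mapping theorem, this holds exactly when $Q$ induces an isometry of $Y/\ker Q$ onto $Z$. The adjoint of a quotient map is an isometry.

Let $(x_n)$ satisfy (2), and let $Y$ be its closed linear span. Given a separable Banach space $Z$, take a sequence $(w_n)$ in $B_Z$ all of whose tails are dense in $B_Z$. By (2), $Qx_n=w_n$ defines a contraction $Q:Y\to Z$, and the vectors $Q(x_n/\|x_n\|)$ are dense in $B_Z$. So $Q$ is a quotient map. Taking $Z=\ell_1$ proves **(c)**.

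From now on take $Z=C[0,1]$, and give $B_{X^*}$ the weak-star topology. All intervals have positive length.

**Lemma.** *There is a map $t\mapsto\gamma_t$ from $[0,1]$ to $B_{X^*}$ with the following properties.*

- **(i)** *$\gamma_t(y)=(Qy)(t)$ for all $y\in Y$ and all $t$.*
- **(ii)** *If $U$ and $V$ are open neighbourhoods of $t$ and $\gamma_t$ respectively, then there is an interval $I\subset U$ with $\gamma_s\in V$ for all $s\in I$.*

*Proof.* The set
$$\{(t,f)\in[0,1]\times B_{X^*}: f(y)=(Qy)(t)\text{ for all }y\in Y\}$$
is compact, and it projects onto $[0,1]$ by the Hahn–Banach theorem. By Zorn's lemma, it has a minimal closed subset $G$ that still projects onto $[0,1]$. (The intersection of a chain of such subsets meets each fibre $\{t\}\times B_{X^*}$, by compactness.) Choose any $\gamma_t$ with $(t,\gamma_t)\in G$. Then (i) holds.

In (ii), $G\setminus(U\times V)$ is a proper closed subset of $G$. Its projection is therefore a proper compact subset of $[0,1]$, and so misses an interval $I$. Thus $(s,\gamma_s)\in U\times V$ for all $s\in I$. ∎

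**Proof of (e).** Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. For a measure $\mu\in C[0,1]^*$ and $x\in X$, put
$$(S\mu)(x)=\lim_{n\to\mathcal U}\int_{[0,1]}\gamma_{\lfloor nt\rfloor/n}(x)\,d\mu(t).$$
The integrands are step functions bounded by $\|x\|$, so $S:C[0,1]^*\to X^*$ is a well-defined linear contraction. For $x\in Y$ they converge uniformly to $Qx$, by (i). Thus $S\mu$ extends $Q^*\mu$, and
$$\|\mu\|=\|Q^*\mu\|\le\|S\mu\|\le\|\mu\|.$$
So $S$ is an isometry. ∎

**Proof of (f).** By (i), $\gamma_t$ extends $Q^*\delta_t$, where $\delta_t$ is the point mass at $t$. Hence
$$\sum|a_t|=\Big\|Q^*\sum a_t\delta_t\Big\|\le\Big\|\sum a_t\gamma_t\Big\|\le\sum|a_t|.$$
So $(\gamma_t)_{t\in[0,1]}$ is an $\ell_1$-family, and in particular its members are distinct. By (ii), none of them is isolated. ∎

**Proof of (g).** Let $X$ be separable, and fix a metric for the topology of $B_{X^*}$. Apply (ii) with $V$ a small ball. It shows that, for each $n$, every interval in $[0,1]$ contains an interval on which $\gamma$ has oscillation less than $1/n$. It therefore contains two disjoint closed such intervals, each of length less than $1/n$.

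Start with $[0,1]$, and at stage $n$ replace each current interval by such a pair. The intersection of the stages is a set $D$ homeomorphic to $\Delta$. Each interval of each stage meets $D$ in a relatively open set, so $\gamma|_D$ is continuous.

Thus $(Rx)(t)=\gamma_t(x)$ defines a contraction $R:X\to C(D)$. By (i), $Ry=(Qy)|_D$ for $y\in Y$. Every member of $B_{C(D)}$ extends to a member of $B_{C[0,1]}$, so $R(B_Y)$ is already dense in $B_{C(D)}$. Hence $R$ is a quotient map. ∎

## 4. The remaining implications

**(e)⇒(d).** $L_1$ is isometric to the space of absolutely continuous measures on $[0,1]$.

**(g)⇒(f).** Let $R:X\to C(\Delta)$ be a quotient map. The functionals $R^*\delta_t$, $t\in\Delta$, form an $\ell_1$-family and depend weak-star continuously on $t$. Since $\Delta$ has no isolated points, neither does this family.

**(c)⇒(a).** Lift the unit vectors of $\ell_1$ to vectors $x_n$ with $\|x_n\|<1+1/n$. The quotient map is a contraction, so (2) holds.

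**(b)⇒(a).** Put $\eta_n=\|Jx_n-u_n\|$, and discard finitely many terms so that all $\eta_n<1$. The triangle inequality gives $\|x_n\|\to1$ and $\|\sum a_nx_n\|\ge\sum(1-\eta_n)|a_n|$. So the vectors $x_n/(1-\eta_n)$ satisfy (2).

**(a)⇒(b).** Let $(x_n)$ satisfy (2), and let $J:X\to\ell_\infty(B_{X^*})$ be the isometry $(Jx)(f)=f(x)$. Put
$$u_n(f)=\frac{f(x_n)}{\max(1,|f(x_n)|)}.$$
Then $\|u_n\|\le1$ and $\|Jx_n-u_n\|\le\|x_n\|-1\to0$. Given any $\theta_n\in\mathbb T$, (2) and the Hahn–Banach theorem provide $f\in B_{X^*}$ with $f(x_n)=\theta_n$ for all $n$, and hence $u_n(f)=\theta_n$. Choosing $\theta_n$ with $\theta_na_n=|a_n|$ gives $\|\sum a_nu_n\|=\sum|a_n|$.

We have proved (a)⇔(b), (a)⇔(c), (a)⇒(e)⇒(d)⇒(a) and (a)⇔(f). For separable $X$ we have also proved (a)⇒(g)⇒(f). This completes the proof of the theorem. ∎

## References

These are cited for credit and comparison only. No proof above depends on them.

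- **[AL]** T. A. Abrahamsen and V. Lima, *Relatively weakly open convex combinations of slices*, arXiv:1701.06169.
- **[BLR]** J. Becerra Guerrero, G. López-Pérez and A. Rueda Zoca, *Octahedral norms and convex combination of slices in Banach spaces*, arXiv:1309.3866.
- **[CKR]** D. Chen, T. Kania and Y. Ruan, *$(1+)$-complemented, $(1+)$-isomorphic copies of $L_1$ in dual Banach spaces*, arXiv:2108.03057.
- **[DGH]** S. J. Dilworth, M. Girardi and J. Hagler, *Dual Banach spaces which contain an isometric copy of $L_1$*, Bull. Polish Acad. Sci. Math. 48 (2000), 1–12; arXiv:math/0004168.
- **[H1]** J. Hagler, *Some more Banach spaces which contain $\ell^1$*, Studia Math. 46 (1973), 35–42.
- **[H2]** J. Hagler, *Complemented isometric copies of $L_1$ in dual Banach spaces*, Proc. Amer. Math. Soc. 130 (2002), 3313–3324.
- **[HH]** Ľ. Holá and D. Holý, *Minimal usco and minimal cusco maps*, Khayyam J. Math. 1 (2015), 125–150.
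- **[HS]** J. Hagler and C. Stegall, *Banach spaces whose duals contain complemented subspaces isomorphic to $C[0,1]^{\ast}$*, J. Funct. Anal. 13 (1973), 233–251.
- **[KSSW]** V. Kadets, R. Shvidkoy, G. Sirotkin and D. Werner, *Banach spaces with the Daugavet property*, arXiv:math/9709216.
- **[L]** J. Lindenstrauss, *On nonseparable reflexive Banach spaces*, Bull. Amer. Math. Soc. 72 (1966), 967–970.
- **[P]** A. Pełczyński, *On Banach spaces containing $L_1(\mu)$*, Studia Math. 30 (1968), 231–246.
- **[R]** H. P. Rosenthal, *Some new characterizations of Banach spaces containing $\ell^1$*, arXiv:0710.5944.
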